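\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Bethe algebras of type $\gl_{m|n}$]
{Bethe algebras of type $\gl_{m|n}$: special twists, the case $m=n$,
and the elliptic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe subalgebra $\B$ of the trigonometric or elliptic
shuffle algebra of type $\gl_{m|n}$ in an arbitrary parity. It depends on a
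loop parameter $D$ and a twist $\la=(\la_1,\dots,\la_{m+n})$. For generic
$D$ and all $m,n$, we show that $\B$ is a polynomial algebra if and only if
$\la_i$ and $\la_j$ are distinct points of the underlying curve whenever
$i$ and $j$ have opposite parities. For $m+n\ge5$ and every $D$, we give
explicit free generators of $\B$ under a non-resonance condition on $\la$.
This includes the case $m=n\ge3$, which was excluded by Feigin, Jimbo and
Mukhin.
\end{abstract}

\maketitle

\section{Introduction}

Shuffle algebras of quantum toroidal type contain large commutative
subalgebras, singled out by the behavior of functions at zero and infinity.
They were found in \cite{FHHSY} for $\gl_1$, in \cite{FT} for $\gl_m$, and in
\cite{FJM} for $\gl_{m|n}$, where they are called Bethe algebras.

The main theorem of \cite{FJM} says that the Bethe algebra is a polynomial
algebra with $m+n$ generators in each positive degree. It assumes that
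$m\ne n$, that the parity is standard, and that the parameters $q,d$ and
$m+n-1$ twist parameters are multiplicatively independent. The case $m=n$
and the elliptic deformation are left open there.

The shuffle algebra is now known to be a half of the quantum toroidal
algebra when $m\ne n$, see \cite{N,NT}, and a conjecture for $m=n$ is given
in \cite{NT}. Commuting families in the matrix shuffle algebra of type
$\gl_{m|n}$ are computed in \cite{GN}, conditionally on a conjecture. We are
not aware of an extension of the theorem of \cite{FJM}, nor of a version of
the theorem of \cite{FT} for non-generic twists.

In this paper we allow all $m,n$ and all parities, and we treat the
trigonometric algebra together with its elliptic version in the sense of
\cite{FO}. The parameter $d$ is replaced by a loop parameter $D$, which equals
$d^{m-n}$ in the setting of \cite{FJM}. Our main result, Theorem
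\ref{thm:main}, has three parts.

First, two explicit families of theta functions commute for all values of
$D$ and of the twist.

Second, for generic $D$ we determine exactly which twists give a polynomial
algebra. The only obstruction is the coincidence of an even and an odd twist
parameter, and such a coincidence always produces zero divisors. In
particular, for $\gl_m$ no condition on the twist is needed.

Third, for non-resonant twists we give explicit free generators. If
$m+n\ge5$, this holds for every $D$. It therefore applies to $m=n\ge3$ and
$D=1$, which is the case $m=n$ of the formulas of \cite{FJM}.

We take from \cite{FHHSY,FT,FJM} the method of Gordon filtration, and from
\cite{FJM} the idea of fusion and the shape of the generators. The new point
is to build both the filtration and the fusion from an arbitrary orientation
of the affine Dynkin diagram, and then to adapt the orientation to the
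parameters. Our generators involve the elliptic weight function of
\cite{TV}, known also as the domain wall partition function \cite{PRS,Ro}.
In the even case, related theta function identities appear in
\cite{FHHSY,FKSW}. The proofs use two outside results, the Frobenius
determinant \eqref{frob} and the Ruijsenaars identity \eqref{ruij}.

Some questions remain. For non-generic $D$ we describe the whole Bethe
algebra only for non-resonant twists, and for $m+n\le4$ we must omit some
values of $D$, among them $D=1$ for $m=n\le2$. For the twists giving zero
divisors we do not know whether the whole Bethe algebra is commutative. We do
not identify our elements with traces of the $R$-matrix.

Section \ref{sec:sh} contains the definitions. Section \ref{sec:gordon}
develops the Gordon filtration and Section \ref{sec:fusion} the fusion. In
Section \ref{sec:gen} we construct the generators and prove the main theorem.
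The Appendix treats the additional wheel conditions proposed in \cite{NT} for
$m=n$.

\medskip
\noindent{\it Notation.}\quad
Fix $p\in\C$ with $|p|<1$, fix $q\in\C^\times$, and put $t=q^2$. The
trigonometric case is $p=0$. We write $a\sim b$ if $a/b\in p^\Z$; for $p=0$
this means $a=b$. We assume that $t^k\not\sim1$ for $k\ne0$. Logarithms of
the variables and of the nonzero parameters are fixed, and
\[
[x]=(x^{1/2}-x^{-1/2})\prod_{k\ge1}(1-p^kx)(1-p^k/x).
\]
Thus $[1/x]=-[x]$, and $[x]$ has simple zeros exactly at $x\sim1$.

A meromorphic function $h$ on $\C^\times$ has {\it multiplier} $\kappa$ if
$h(\xi/p)=\kappa h(\xi)$. For $p=0$ this means instead that $h$ is rational,
finite at $0$ and $\infty$, and $h(\infty)=\kappa h(0)$. A {\it balanced
product} $\pm\prod_k[a_k\xi]/[b_k\xi]$ has multiplier $\prod_k a_k/b_k$. The
Laurent expansion shows the following.
\begin{itemize}
\item[(L)] If $h\ne0$ is holomorphic on $\C^\times$ with multiplier $\kappa$,
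then $\kappa\sim1$ and $h$ is a multiple of a power of $\xi$ determined by
$\kappa$. If $\kappa=1$, then $h$ is constant.
\end{itemize}
Finally, $\cR_K$ denotes the graded polynomial algebra with $K$ generators in
each positive degree.

\section{Shuffle algebras}\label{sec:sh}

\subsection{Algebra $\B$}
Let $K=m+n\ge1$. Fix a $K$-periodic sequence $\ep_i=\pm1$ with $m$ pluses and
$n$ minuses per period, a $K$-periodic sequence $\la_i\in\C^\times$, and
$D\in\C^\times$. We view $\Z$ as a graph in which the edge $i$ joins the nodes
$i-1$ and $i$. The numbers $\ep_i,\la_i$ are attached to edges. The node $i$
is {\it bosonic} if $\ep_i=\ep_{i+1}$, and then we put $\beta_i=1$. Otherwise
it is {\it fermionic} and $\beta_i=0$. The number of fermionic nodes in a
period is even.

In degree $N$ we use variables $x_i=(x_{i,1},\dots,x_{i,N})$, $i\in\Z$,
subject to $x_{i+K,a}=Dx_{i,a}$. The color of $x_{i,a}$ is $i$ modulo $K$. Put
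\[
\Delta(x_i)=\prod_{a<b}[x_{i,a}/x_{i,b}],\qquad
\Pi=\prod_{i=1}^K\Delta(x_i)^{\beta_i-1}\prod_{a,b}[x_{i,a}/x_{i-1,b}].
\]
For a set $X$ of variables, $\Pi_X$ is the product of those factors of $\Pi$
which involve one variable in $X$ and one outside $X$.

\begin{dfn}\label{dfn:B}
Let $\B_N$ be the space of functions $g$ with the following properties.
\begin{enumerate}
\item[(i)] $g$ is entire in the logarithms of the variables and symmetric in
each color.
\item[(ii)] $g$ vanishes on {\it wheels}. A wheel at the node $j$ is given by
$x_{j,a}=q^{-1}v$, $x_{j,b}=qv$, together with one of the equations
$x_{j-1,c}=v$, $x_{j+1,e}=v$ if $j$ is bosonic, and with both if $j$ is
fermionic. The variables involved are distinct.
\item[(iii)] If the variables of any set $X$ are multiplied by $\xi$, then
$g/\Pi_X$ has multiplier $\prod_i(\la_{i+1}/\la_i)^{k_i}$ in $\xi$. Here $k_i$
is the number of variables of color $i$ in $X$.
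\end{enumerate}
The {\it Bethe algebra} is $\B=\bigoplus_{N\ge0}\B_N$.
\end{dfn}

For $g\in\B_N$ and $g'\in\B_{N'}$ set
$g*g'=\sum g(X)g'(Y)\Omega(X,Y)$. The sum is over the splittings of the
variables into sets $X,Y$ with $N$ and $N'$ variables of each color, and
\[
\Omega(X,Y)=\prod_{i=1}^K\prod[q^{\ep_i}x_i/y_{i-1}]
\prod[q^{\ep_i}x_{i-1}/y_i]
\prod\frac{[t^{-\ep_i}x_i/y_i]^{\beta_i}}{[x_i/y_i]}.
\]
In the inner products, $x_j$ and $y_j$ run over the variables of $X$ and $Y$
at the node $j$.

We say that there is an {\it arrow} from $y$ to $x$ if they sit at the two
ends of an edge $i$ and $x=q^{-\ep_i}y$, or at the same bosonic node $i$ and
$x=t^{\ep_i}y$. Away from its poles, $\Omega(X,Y)$ vanishes when an arrow goes
from $Y$ to $X$. For $K\le2$ we exclude those $D$ for which a wheel lies on a
pole. Such $D$ will not occur in the algebras we use.

\begin{lem}\label{lem:alg}
$\B$ is an associative graded algebra.
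\end{lem}
\begin{proof}
Associativity is clear. The ratio $\Omega(X,Y)/\Pi_X$ is a product of balanced
functions of $x/y$. Their multipliers are $q^{\ep_i}$ across the edge $i$ and
$q^{-\ep_i-\ep_{i+1}}$ at the node $i$. For any fixed variable, the product of
these numbers over the other set is $1$. Hence each summand satisfies (iii).
The simple poles cancel by symmetry and (iii). Each wheel is an oriented cycle
of arrows, so in each summand it either lies in $X$, or lies in $Y$, or has an
arrow from $Y$ to $X$.
\end{proof}

The reflection $i\mapsto-i$ of the nodes preserves these definitions, with
$D$ and the $\la_i$ inverted.

\subsection{Parameters}\label{sec:par}
We use the following terminology.
\begin{itemize}
\item $\la$ is {\it typical} if $\la_i\not\sim\la_j$ whenever
$\ep_i\ne\ep_j$.
\item $\la$ is {\it regular} if $\la_i/\la_j\not\sim t^l$ for all $l\in\Z$ and
$i\not\equiv j\pmod K$.
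\item $D$ is {\it generic} if $D^k\not\sim q^l$ for all $k\ne0$ and $l\in\Z$.
\item A number $M$ is {\it admissible} if $M^k\not\sim t^l$ for all $k\ne0$
and $|l|\le2$.
\end{itemize}
If $D$ is generic, all elements of $Dq^\Z$ are admissible.

\begin{lem}\label{lem:five}
If $K\ge5$, then for every $D$ one of $Dq^{K}$, $Dq^{-K}$ is admissible.
\end{lem}
\begin{proof}
If $(Dq^K)^k\sim t^l$ and $(Dq^{-K})^{k'}\sim t^{l'}$ with $k,k'>0$ and
$|l|,|l'|\le2$, then $K=l/k-l'/k'\le4$.
\end{proof}

To obtain the algebra $\B_{m|n}(s)$ of \cite{FJM}, take
\[
p=0,\quad \ep=(+,\dots,+,-,\dots,-),\quad D=d^{m-n},\quad
\la_i=s_1\cdots s_{i-1}.
\]
Our $x_i$ is $d^{\ep_1+\dots+\ep_i}$ times their $x_i$. Their rational
function is $g/\Pi'$, where $\Pi'$ is the expression $\Pi$ written in their
variables. The wheel conditions then coincide. The ratio $\Pi/\Pi'$ has
multiplier $d^{N(\ep_i-\ep_{i+1})}$ in a variable of color $i$, which accounts
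for the factor $d^{2N(k_m-k_{m+n})}$ in their limit condition. The two
products differ by a factor $c^{NN'}$ with $c$ constant, which is removed by
rescaling the graded components. The assumptions of \cite{FJM} imply that $D$
is generic and $\la$ is regular.

\section{Gordon filtration}\label{sec:gordon}

\subsection{Strings}
An {\it orientation} is a $K$-periodic sequence $o_i=\pm1$. The edge $i$ is
{\it forward} if $o_i=1$ and {\it backward} otherwise. Put
\[
\eta_i=o_i\ep_i,\qquad \alpha_0=1,\quad\alpha_i=q^{-\eta_i}\alpha_{i-1},
\qquad M=Dq^{\eta_1+\dots+\eta_K}.
\]
To {\it glue} the edge $i$ is to impose $x_{i,a}=q^{-\eta_i}x_{i-1,b}$ on a
pair of variables. This creates an arrow pointing to the right if $i$ is
forward, and to the left if $i$ is backward. In this section and the next we
assume that $M$ is admissible.

For $a<c$, the {\it string} $(a,c)$ with parameter $y$ consists of one
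variable at each node $i$, $a\le i<c$, specialized to $\alpha_iy$. It starts
at the edge $a$, ends at the edge $c$, and contains the edges $j$ with
$a<j<c$. Its {\it shift} $(a+kK,c+kK)$ with parameter $M^ky$ describes the
same specialization. A string is {\it cyclic} if $a\equiv c\pmod K$.

A {\it configuration} $\cC$ is a multiset of strings, taken up to shifts,
which uses $N$ variables of each color. It is cyclic if all its strings are.
Giving each string its own parameter, we obtain from $g\in\B_N$ a function
$g_\cC$ of these parameters. Since all colors occur equally often,
\begin{equation}\label{bal}
\text{at each edge modulo $K$, as many strings of $\cC$ start as end.}
\end{equation}

\subsection{Pairs of strings}
Let $\sigma=(a,c)$ be a member of $\cC$, and let $\tau=(a',c')$ be a shift of
another member. Denote their parameters by $y,z$ and their sets of nodes by
$I,J$, and put $\xi=z/y$. Up to sign, the factors of $\Pi$ joining the two
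members form the product, over all shifts $\tau$, of
\[
P_{\sigma\tau}=\prod_{j-1\in I,\ j\in J}[q^{-\eta_j}\xi]
\prod_{j-1\in J,\ j\in I}[q^{\eta_j}\xi]
\prod_{j\in I\cap J}[\xi]^{\beta_j-1}.
\]

Suppose that $I\cap J\ne\emptyset$. We let one of the two strings {\it own}
all forward edges, and the other all backward edges. An edge is {\it usable}
if it is contained in its owner. Put $u_j=1$ if the edge $j$ is usable and
$u_j=0$ otherwise. When $\sigma$ owns the forward edges, set
\[
V_{\sigma\tau}=\prod_{j\in I\cap J}
[t^{-\ep_j}\xi]^{u_j+\beta_j-1}\,[t^{\ep_{j+1}}\xi]^{u_{j+1}}.
\]
In the other case use the same formula with $\xi^{-1}$ in place of $\xi$.

\begin{lem}\label{lem:V}
For $g\in\B_N$, the function $g_\cC/V_{\sigma\tau}$ is holomorphic.
\end{lem}
\begin{proof}
Let $\sigma$ own the forward edges. Cut $\sigma$ at its backward edges and
$\tau$ at its forward edges, and give the pieces independent parameters. For
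$j\in I\cap J$, let $\xi_j$ be the parameter of the piece of $\tau$ containing
$j$, divided by that of the piece of $\sigma$ containing $j$.

Consider the two variables at the node $j$. If the edge $j$ is usable, then at
$\xi_j=t^{\ep_j}$ they equal $q^{\pm1}v$, where $v$ is the variable of the
owner at the node $j-1$. If the edge $j+1$ is usable, the same holds for the
node $j+1$ at $\xi_j=t^{-\ep_{j+1}}$. So for bosonic $j$, each usable edge at
$j$ gives a hypersurface on which $g$ vanishes. For fermionic $j$ the two
values of $\xi_j$ agree, and we get one such hypersurface if both edges are
usable.

These hypersurfaces are distinct. Indeed, if $j<j'$, then the edge $j+1$ is
cut in one of the strings, so $j$ and $j'$ belong to different pairs of
pieces. Hence $g$ is divisible by the product of their equations. Gluing the
pieces back gives at least the orders of vanishing prescribed by
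$V_{\sigma\tau}$.
\end{proof}

We now fix the owners. Put $A=\max(a,a')$ and $C=\min(c,c')$. If $a\ne a'$,
the edge $A$ lies in exactly one of the two strings, and we choose the owners
so that $A$ is usable. If $a=a'$ and $c\ne c'$, we choose them so that $C$ is
usable. If $(a,c)=(a',c')$, either choice is allowed.

The pair is called {\it crossing} if $c\ne c'$ and $C$ is not usable. Set
$W_{\sigma\tau}=[\xi]V_{\sigma\tau}$ for a crossing pair, and
$W_{\sigma\tau}=V_{\sigma\tau}$ for other overlapping pairs. For disjoint
strings, set $W_{\sigma\tau}=[\xi]$ if $c=a'$ or $c'=a$, and
$W_{\sigma\tau}=1$ otherwise.

\begin{lem}\label{lem:kappa}
The ratio $W_{\sigma\tau}/P_{\sigma\tau}$ is a balanced product in $\xi$ with
multiplier $q^{\kappa(\sigma,\tau)}$, where
\[
\kappa(\sigma,\tau)=\pm(\ep_a\delta_{aa'}-\ep_c\delta_{cc'})
+\eta_c\delta_{ca'}-\eta_a\delta_{ac'}.
\]
The sign is $+$ if $\sigma$ owns the forward edges, and $-$ otherwise.
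\end{lem}
\begin{proof}
For disjoint strings this is immediate. For overlapping strings we may assume,
by exchanging them, that $\sigma$ owns the forward edges.

A common edge contributes $[t\xi][\xi/t]/([q\xi][\xi/q])$, of multiplier $1$.
A common fermionic node $j$ contributes $[\xi]/[t^{-\ep_j}\xi]$, of multiplier
$q^{\ep_j-\ep_{j+1}}$. These multiply to $q^{\ep_A-\ep_C}$. If $a\ne a'$, the
edge $A$ contributes $[t^{-\ep_A}\xi]/[q^{-\ep_A}\xi]$, which cancels
$q^{\ep_A}$. If $c\ne c'$, the edge $C$ contributes
$[t^{\ep_C}\xi]/[q^{\ep_C}\xi]$ when usable and $[\xi]/[q^{-\ep_C}\xi]$
otherwise. Both cancel $q^{-\ep_C}$.
\end{proof}

For a string $(a,c)$ put $e=o_ao_c$ and $\ell=c-a$. The {\it weight} of $\cC$
is the sum of the vectors $(-1,\,e,\,-e\ell,\,e\ell^2)$ over its strings.
Weights are ordered lexicographically.

\begin{lem}\label{lem:W}
Suppose that $g\in\B_N$ vanishes on all configurations of greater weight than
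$\cC$. Then $g_\cC/W_{\sigma\tau}$ is holomorphic.
\end{lem}
\begin{proof}
We need the additional zero at $\xi=1$. If $c=a'$ or $c'=a$, then at $\xi=1$
the two strings merge into one, and the weight increases.

Let the pair be crossing, with $\sigma$ owning the forward edges. At $\xi=1$
the same variables form the strings $(a,c')$ and $(a',c)$. We have $a\ne a'$
and $A$ is usable. So either $(o_a,o_{a'})=(-,+)$, or $o_a=o_{a'}$ is the sign
of $a'-a$. Since $C$ is not usable, either $(o_c,o_{c'})=(+,-)$, or
$o_c=o_{c'}$ is the sign of $c'-c$.

If the signs differ at both ends, the second component of the weight
increases by $4$. If they differ at one end only, the second component is
unchanged and the third increases by $2|a-a'|$ or $2|c-c'|$. If they agree at
both ends, only the fourth component changes, and it increases by
$2|a-a'||c-c'|$.
\end{proof}

\subsection{Upper estimate}
We call $\la$ {\it dominant} for the orientation $o$ if
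\begin{equation}\label{dom}
\la_c/\la_a\not\sim q^{r(\ep_a+\ep_c)}
\qquad\text{for all $r\ge1$, whenever $o_a=1$, $o_c=-1$.}
\end{equation}

\begin{prop}\label{prop:gordon}
The spaces $\B_N$ are finite dimensional. Let $0\ne g\in\B_N$.
\begin{enumerate}
\item[(i)] If $\la$ is regular, then $g_\cC\ne0$ for some cyclic $\cC$, and
$\dim\B_N\le\dim\cR_{K,N}$.
\item[(ii)] If $\la$ is dominant, then $g_\cC\ne0$ for some $\cC$ whose
strings $(a,c)$ all satisfy $o_a=o_c$.
\end{enumerate}
\end{prop}
\begin{proof}
On the configuration of one-node strings, $g$ is nonzero. Choose $\cC$ of
maximal weight with $g_\cC\ne0$. Put $h=g_\cC/\prod W_{\sigma\tau}$, the
product being over all unordered pairs of members and all relative shifts. By
admissibility, different factors have no common components of zeros. So $h$
is holomorphic by Lemma \ref{lem:W}.

By Definition \ref{dfn:B}(iii) and Lemma \ref{lem:kappa}, the multiplier of
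$h$ in the parameter of $\sigma=(a,c)$ is
\begin{equation}\label{mult}
\frac{\la_c}{\la_a}\,q^{\sum_\tau\kappa(\sigma,\tau)},
\end{equation}
where $\tau$ runs over the shifts of the other members. By (L), this number is
$\sim1$, and $h$ is a multiple of a monomial which does not depend on $g$.
Refine the order by weight to a total order, and filter $\B_N$ by vanishing on
all greater configurations. Each configuration then contributes at most $1$ to
$\dim\B_N$.

(i) Modulo $2$, the exponent in \eqref{mult} counts the starts and ends of the
strings $\tau$ at the edges $a$ and $c$. The shifts of $\sigma$ itself have an
even number of these, so the exponent is even by \eqref{bal}. Regularity now
gives $a\equiv c$. Thus only cyclic configurations contribute, and their
number is $\dim\cR_{K,N}$.

(ii) Suppose that $\cC$ has strings with $(o_a,o_c)=(+,-)$. Let $\sigma$ be a
shortest one, and let $r$ be its multiplicity in $\cC$.

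If $a'=a$ and $c'\ne c$, then $\sigma$ owns the forward edges. Indeed, for
$c'>c$ the edge $c$ is backward and lies in $\tau$. For $c'<c$ the edge $c'$
lies in $\sigma$, and is forward by minimality. Similarly, if $c'=c$ and
$a'\ne a$, then $\sigma$ owns the backward edges. Since $\eta_a=\ep_a$ and
$\eta_c=-\ep_c$, we get for $(a',c')\ne(a,c)$
\[
\kappa(\sigma,\tau)=\ep_a(\delta_{aa'}-\delta_{ac'})
+\ep_c(\delta_{cc'}-\delta_{ca'}).
\]
By \eqref{bal}, the right hand side sums to zero over all shifts of all
members of $\cC$. The $r$ copies of $\sigma$ contribute $r(\ep_a+\ep_c)$ to
this sum. Hence the exponent in \eqref{mult} is $-r(\ep_a+\ep_c)$, plus a term
$\pm(\ep_a-\ep_c)$ for each of the other $r-1$ copies.

The signs of these terms can be chosen freely, and \eqref{mult} must be
$\sim1$ for every choice. Therefore $\ep_a=\ep_c$ or $r=1$. In both cases
$\la_c/\la_a\sim q^{r(\ep_a+\ep_c)}$, contrary to \eqref{dom}. So $\cC$ has no
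strings of type $(+,-)$, and by \eqref{bal} it has none of type $(-,+)$.
\end{proof}

\begin{cor}\label{cor:unique}
For regular $\la$, the elements of $\B_N$ which vanish whenever a given edge
$j$ is glued form a space of dimension at most one.
\end{cor}
\begin{proof}
The only cyclic configuration avoiding the edge $j$ consists of $N$ copies of
$(j,j+K)$.
\end{proof}

\section{Fusion homomorphism}\label{sec:fusion}

Let $o$ be non-constant, and let $S_\pm=\{i\mid o_i=\pm1\}$. A {\it brick} of
sign $\pm$ is a string $(a,c)$ where $a<c$ are consecutive elements of
$S_\pm$. All edges contained in it have the opposite sign.

The bricks of sign $\pm$ are the nodes of a new graph with edges $S_\pm$. Let
$\B^\pm$ be the Bethe algebra of this graph, with the sequences $\ep,\la$
restricted to $S_\pm$, and with loop parameter
\[
D_\pm=M\prod_{i\in S_\pm,\ 1\le i\le K}q^{-\eta_i}.
\]
It carries a constant orientation with the same value of $M$. The variable
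attached to a brick with parameter $y$ is $\bar\alpha y$, where the constant
$\bar\alpha$ is multiplied by $q^{-\eta_i}$ on crossing an edge $i\in S_\pm$.
Thus gluing an edge of $S_\pm$ has the same meaning in the two graphs. We write
$\bar\Pi,\bar\Omega$ for the functions $\Pi,\Omega$ of $\B^+\otimes\B^-$.

For $N=N_++N_-$, let $\cC$ consist of $N_\pm$ copies of each brick of sign
$\pm$, taken up to shifts. Define $\Phi$ as the product of the following
factors.
\begin{enumerate}
\item[(a)] A brick $\sigma$ of sign $-$ and a shift $\tau$ of a brick of sign
$+$ share at most one node $j$. If they share one, we let $\sigma$ own the
forward edges and take
$V_{\sigma\tau}=[t^{-\ep_j}\xi][t^{\ep_j}\xi]^{\beta_j}$.
\item[(b)] For two copies of a brick with $\ell$ nodes, $f$ of them fermionic,
we take $([t\xi][\xi/t])^w$, where $w=\ell-1-\lfloor f/2\rfloor$.
\end{enumerate}
For $g\in\B_N$ put $\pi(g)=\sum_{N_++N_-=N}g_\cC/\Phi$.

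\begin{prop}\label{prop:fusion}
The map $\pi$ is a homomorphism of graded algebras $\B\to\B^+\otimes\B^-$. It
is injective if $\la$ is dominant.
\end{prop}
\begin{proof}
Put $\bar g=g_\cC/\Phi$. By reflection, any statement about bricks of one sign
may be checked for the sign $+$.

{\it Holomorphy.}
Take two copies $\sigma,\tau$ of a brick $(a,c)$ of sign $+$, and let $\tau$
own the backward edges. The signs $\ep_j$ at the fermionic nodes alternate,
starting with $\ep_a$. Hence
\begin{equation}\label{copies}
V_{\sigma\tau}=([t\xi][\xi/t])^w\,[t^{-\ep_a}\xi]^{\bar\beta-1},
\end{equation}
where $\bar\beta=1$ if $\ep_a=\ep_c$ and $\bar\beta=0$ otherwise. By Lemma
\ref{lem:V} and the symmetry in the two copies, $g_\cC$ is divisible by (b).
It is divisible by (a) by the same lemma. By admissibility, $\bar g$ is
holomorphic. It is clearly symmetric.

{\it Multipliers.}
We compare the factors of $\Pi$ and of $\Phi\bar\Pi$ which join two bricks.
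For adjacent bricks of the same sign they agree up to sign. For bricks of
opposite signs, their ratio is balanced with multiplier $1$ by Lemma
\ref{lem:kappa}. For two copies of a brick they are, up to sign,
\[
([q\xi][\xi/q])^{\ell-1}[\xi]^{-f}\qquad\text{and}\qquad
([t\xi][\xi/t])^w[\xi]^{\bar\beta-1},
\]
and the ratio is again balanced with multiplier $1$. So $\bar g$ inherits
Definition \ref{dfn:B}(iii).

{\it Wheels.}
A wheel of $\B^+$ at the node $(a,c)$ is obtained as follows. Take two copies
$\sigma,\tau$ of this brick. If $\bar\beta=1$, glue $\sigma$ to its left
neighbor and put $\xi=t^{\ep_a}$, or glue it to its right neighbor and put
$\xi=t^{-\ep_c}$. If $\bar\beta=0$, glue it to both neighbors and put
$\xi=t^{\ep_a}=t^{-\ep_c}$.

The gluing makes the edges $a$, $c$ usable. It therefore multiplies
\eqref{copies} by $[t^{-\ep_a}\xi]$, by $[t^{\ep_c}\xi]$, or by both. By Lemma
\ref{lem:V}, $g$ vanishes to order at least $w+1$ at the given value of $\xi$.
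By admissibility, $\Phi$ vanishes there to order exactly $w$. So $\bar g$
vanishes on the wheel.

We have shown that $\bar g$ lies in $\B^+_{N_+}$ and in $\B^-_{N_-}$ in the two
groups of variables separately. These spaces are finite dimensional, so
$\bar g$ lies in their tensor product.

{\it Products.}
Consider a splitting $X,Y$ which contributes to $(g*g')_\cC$. No arrow goes
from $Y$ to $X$. Hence $X$ meets each brick of sign $+$ in a final segment,
and each brick of sign $-$ in an initial segment.

Let $k_i$ be the number of variables of color $i$ in $X$, and sum
$k_i-k_{i-1}$ over the backward edges in a period. The result is zero. On the
other hand, each brick cut by the splitting contributes $1$, and every other
brick contributes $0$. So $X$ is a union of bricks. By \eqref{bal}, all bricks
of a given sign occur in $X$ equally often.

It remains to compare $\Omega$ with $\Phi\bar\Omega$. For $\sigma$ in $X$ and
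a shift $\tau$ of a brick in $Y$, the factor of $\Omega$ is
\[
\prod_{j-1\in J,\ j\in I}[q^{\ep_j-\eta_j}/\xi]
\prod_{j-1\in I,\ j\in J}[q^{\ep_j+\eta_j}/\xi]
\prod_{j\in I\cap J}\frac{[t^{-\ep_j}/\xi]^{\beta_j}}{[1/\xi]}.
\]
For adjacent bricks of the same sign this is the factor of $\bar\Omega$. For
two copies of $(a,c)$ it equals
\[
\frac1{[1/\xi]}\prod_{a<j<c}[t^{\ep_j}/\xi]
\prod_{a\le j<c}[t^{-\ep_j}/\xi]^{\beta_j}
=([t\xi][\xi/t])^w\,\frac{[t^{-\ep_a}/\xi]^{\bar\beta}}{[1/\xi]}.
\]
Indeed, the numerator on the left has $2w+\bar\beta$ factors, and the
exponents of $t$ in them add up to $-(\ep_a+\ep_c)/2$. For bricks of opposite
signs we obtain the factor (a), multiplied by $(-1)^{1+\beta_j}$ when the
brick of sign $-$ is in $X$. These signs cancel, because the number of
fermionic colors is even. Thus $\pi(g*g')=\pi(g)*\pi(g')$.

{\it Injectivity.}
A string with $o_a=o_c$ is obtained by gluing bricks of that sign. So if
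$\pi(g)=0$, then $g$ vanishes on all configurations in Proposition
\ref{prop:gordon}(ii), and $g=0$.
\end{proof}

\section{Generators and commutativity of $\B$}\label{sec:gen}

\subsection{Functions $Z_N$}
For $y=(y_1,\dots,y_N)$ and $z=(z_1,\dots,z_N)$ define
\[
Z_N(y,z;\nu)=\Sym_y\Bigl(\prod_{a}[\nu q^{2a-N-1}z_a/y_a]
\prod_{a<b}[qz_a/y_b][qy_a/z_b]\frac{[y_a/ty_b]}{[y_a/y_b]}\Bigr),
\]
where $\Sym_y$ is the sum over the permutations of $y$. The following
properties are familiar from \cite{TV,PRS,Ro}. We prove them in our
normalization.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item[(i)] Each summand of $Z_N/\prod_{a,b}[z_a/y_b]$ is a product of balanced
functions of ratios of two variables. It has multiplier $\nu$ in each $z_a$
and $\nu^{-1}$ in each $y_a$.
\item[(ii)] $Z_N$ is holomorphic, symmetric in $y$, and symmetric in $z$.
\item[(iii)] $Z_N$ vanishes if two variables of one group equal $q^{-1}v$ and
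$qv$, where $v$ is a variable of the other group.
\item[(iv)] $Z_N$ is nonzero at $y_a=t^av$ for generic $v$.
\item[(v)] For $\eta=\pm1$, $Z_N(y,z;q^{\eta N})$ is a nonzero multiple of
$\prod_{a,b}[q^\eta z_a/y_b]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is read off from the formula. It implies that the poles cancel. In
(iv), only the identity permutation contributes.

Suppose that $y_k=z_c/q$ and $y_l=qz_c$. In a nonzero summand, $y_k$ must
stand in a position $\ge c$ and $y_l$ in a position $\le c$. Then the factor
$[y_l/ty_k]=0$ is present. This proves one half of (iii).

The symmetry in $z_a,z_{a+1}$ reduces to the case $N=2$, because the factors
involving other indices are symmetric in the positions $a,a+1$. For $N=2$,
\[
Z_2(z/q,z;\nu)=[\nu][t\nu][tz_1/z_2][z_1/tz_2]
\]
is symmetric in $z$. So the difference of $Z_2$ and its transpose in $z$
vanishes at $y=(z_1/q,z_2/q)$ and at $y=(z_k/q,qz_k)$, $k=1,2$. For generic
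$\nu$, by (i) and (L), two zeros in one of the variables $y_a$ force this
difference to vanish identically in that variable. Apply this to $y_2$ at
$y_1=z_1/q$ and at $y_1=z_2/q$, and then to $y_1$. This proves (ii) for
generic $\nu$, and hence for all $\nu$.

For the other half of (iii) we may now take $z_1=y_k/q$ and $z_N=qy_k$. Then
every summand vanishes. In (v), every summand vanishes at $y_k=qz_1$ if
$\eta=1$, and at $y_k=z_N/q$ if $\eta=-1$. By (ii), $Z_N$ is divisible by the
stated product. The quotient is constant by (L), and nonzero by (iv).
\end{proof}

\subsection{Elements $G^\pm_N(u)$}
Write $\bar x_i=\prod_ax_{i,a}$. For $\ep=\pm$ and $N\ge1$ set
\[
G_N^\ep(u)=\prod_{\ep_i=\ep}Z_N(x_{i-1},x_i;u/\la_i)
\prod_{\ep_i\ne\ep}\Bigl[\frac{u\,\bar x_i}{\la_i\,\bar x_{i-1}}\Bigr]
\prod_{\ep_i=\ep_{i+1}\ne\ep}\ \prod_{a\ne b}[tx_{i,a}/x_{i,b}],
\]
where $1\le i\le K$. These are our counterparts of the two generating series
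of \cite{FJM}.

\begin{lem}
$G^\pm_N(u)$ belongs to $\B_N$.
\end{lem}
\begin{proof}
A wheel at the node $j$ is killed by a factor $Z_N$ if $\ep_j=\ep$ or
$\ep_{j+1}=\ep$. Otherwise it is killed by the last product.

For Definition \ref{dfn:B}(iii) we use the Frobenius formula (see \cite{Ru})
\begin{equation}\label{frob}
\det_{a,b}\frac{[\nu z_a/y_b]}{[\nu][z_a/y_b]}
=\pm\frac{[\nu\bar z/\bar y]}{[\nu]}\,
\frac{\Delta(y)\Delta(z)}{\prod_{a,b}[z_a/y_b]}.
\end{equation}
A fermionic node meets exactly one edge with $\ep_i\ne\ep$, and $\Pi^{-1}$
supplies one factor $\Delta$ there. At a node meeting two such edges, the last
product is $\Delta^2$ times a product of balanced functions of total
multiplier $1$ in each variable.

Thus $G^\ep_N(u)/\Pi$ is a sum of products of balanced functions of ratios of
two variables. In each product, the multiplier in a variable of color $i$ is
$(u/\la_i)(u/\la_{i+1})^{-1}=\la_{i+1}/\la_i$. For such products, the
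multiplier for a set $X$ is the product of the multipliers of its elements.
The values of $u$ with $[u/\la_i]=0$ follow by continuity.
\end{proof}

For $\eta=\pm1$ and $1\le j\le K$ put
\begin{equation}\label{E}
E_{j,N}=G_N^{\ep_j}(q^{\eta N}\la_j),\qquad E_{j,0}=1.
\end{equation}
Consider the orientation $o_i=\eta\ep_i$, for which $M=Dq^{\eta K}$. By Lemma
\ref{lem:Z}, if $M$ is admissible then $E_{j,N}$ is nonzero and vanishes
whenever the edge $j$ is glued.

\subsection{Monomials in the even case}
A monomial in the $E_{j,N}$ is given by $K$ partitions
$L^{(j)}_1\ge L^{(j)}_2\ge\cdots$. We write it as $R_1*R_2*\cdots$, where
$R_k=E_{1,L^{(1)}_k}*\dots*E_{K,L^{(K)}_k}$.

\begin{prop}\label{prop:basis}
Let $\ep$ be constant, $Dq^{\eta K}$ admissible, and $\la$ regular. If $K>1$,
assume also that the $E_{j,N}$ commute. Then the monomials form a basis of
$\B$.
\end{prop}
\begin{proof}
By reflection we may assume that all edges are forward. In a product evaluated
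on strings, the successive factors then receive consecutive segments of each
string, from left to right. We begin with four properties of
$R=E_{1,L^{(1)}}*\dots*E_{K,L^{(K)}}$.

(a) {\it $R$ vanishes if its variables contain a string with $K+1$ nodes.}
For a string starting at $a$, write the factors in the cyclic order
$j=a+1,\dots,a+K$. The factor with index $j$ cannot receive both ends of the
edge $j$. By induction, the first $k$ factors receive at most $k$ nodes, and
the last node is left over.

(b) {\it On a configuration of $n^{(j)}$ strings $(j,j+K)$, $1\le j\le K$, the
function $R$ vanishes unless $n^{(j)}=L^{(j)}$ for all $j$.}
Put the factor with index $j$ first. It can take variables of color $j$ only
from strings starting at $j$. So $L^{(j)}\le n^{(j)}$ for each $j$, and the
two sides have the same sum.

(c) {\it $R\ne0$.}
This is clear for $K=1$. For $K>1$ substitute $x_{i,a}=t^av_i$ with generic
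$v_1,\dots,v_K$. The arrows within each color leave a single summand, in which
the factors receive consecutive blocks of each progression. It is nonzero by
Lemma \ref{lem:Z}(iv).

(d) {\it $R$ is nonzero on the configuration in {\rm(b)} with
$n^{(j)}=L^{(j)}$.}
This follows from (a)--(c) and Proposition \ref{prop:gordon}(i).

Now describe a cyclic configuration by the numbers $n_k^{(j)}$ of its strings
which start at $j$ and have at least $kK$ nodes. Write $|n_k|$ and $|L_k|$ for
the sums over $j$. Evaluate $R_1*R_2*\cdots$ on this configuration.

By (a), a nonzero summand requires $|L_1|\le|n_1|$. In case of equality, $R_1$
receives exactly the first $K$ nodes of every string, and (b) forces
$L_1=n_1$. The argument then repeats with $R_2$, and so on. Hence the value is
zero unless $(|L_k|)_k\le(|n_k|)_k$ lexicographically, and in case of equality
it is zero unless $L=n$.

For $L=n$ a single summand remains. It is a product of the functions in (d)
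and of factors of $\Omega$. The latter are finite and nonzero, since by
admissibility no arrow leads from a node of a string to an earlier node. This
triangularity shows that the monomials are linearly independent. They span by
Proposition \ref{prop:gordon}(i).
\end{proof}

\subsection{Zero divisors}
Note that $G_1^+(u)=G_1^-(u)=\prod_{i=1}^K[ux_i/\la_ix_{i-1}]$. We denote this
function by $G_1(u)$.

\begin{prop}\label{prop:zero}
If $\la$ is not typical, then $\B$ has zero divisors.
\end{prop}
\begin{proof}
Let $\la_a\sim\la_c$ with $\ep_c=1$, $\ep_a=-1$ and $c<a<c+K$. Multiplication
by a power of $\bar x_a/\bar x_{a-1}$ is an algebra isomorphism which changes
$\la_a$ by a power of $p$. So we may assume that $\la_a=\la_c$. We show that
\[
G_1(\la_c/q)*G_1(q\la_c)=0.
\]
The left hand side is the symmetrization, in each color, of
$\prod_iT_i(x_{i-1},x_i)\omega_i(x_i)$. Here $\nu_i=\la_c/\la_i$ and
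\begin{gather*}
T_i(y,z)=[\nu_iz_1/qy_1][q\nu_iz_2/y_2][q^{\ep_i}z_1/y_2][q^{\ep_i}y_1/z_2],
\qquad
\omega_i(z)=\frac{[t^{-\ep_i}z_1/z_2]^{\beta_i}}{[z_1/z_2]}.
\end{gather*}
Put $\rho_+(z)=[z_1/tz_2]/[z_1/z_2]$ and $\rho_-(z)=1/[z_1/z_2]$.

If $\ep_i=1$, then $\Sym_y(\rho_+(y)T_i)=Z_2(y,z;\nu_i)$ is symmetric in $z$.
If $\ep_i=-1$, then $\Sym_y(\rho_-(y)T_i)$ vanishes at $z_1=tz_2$, because
$T_i$ is symmetric in $y$ there. Comparing multipliers, we find that it is
$[z_1/tz_2][\nu_iz_1z_2/y_1y_2]$ times a function of $y$. In both cases
\[
\omega_i(z)\Sym_y\bigl(\rho_{\ep_i}(y)T_i(y,z)\bigr)
=\rho_{\ep_{i+1}}(z)\times(\text{a function symmetric in }z).
\]
Since $\nu_c=\nu_a=1$, the function $T_c$ is symmetric in $z$ and $T_a$ is
symmetric in $y$. Moreover $\omega_c=\rho_{\ep_{c+1}}$.

Now symmetrize successively in the colors $c,\dots,a-2$. Symmetric factors
pass through each symmetrization. The same argument applies at every step, and
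we are left with $\rho_-(x_{a-1})$ times a function symmetric in $x_{a-1}$.
This is skew-symmetric, so its symmetrization is zero.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $K=m+n\ge1$, let the parity sequence be arbitrary, and let $|p|<1$.
\begin{enumerate}
\item[(i)] For all $D$ and $\la$, the elements $G^\pm_N(u)$, $N\ge1$,
$u\in\C^\times$, commute with each other.
\item[(ii)] Let $D$ be generic. If $\la$ is typical, then $\B\simeq\cR_K$ as
graded algebras; in particular $\B$ is commutative. If $\la$ is not typical,
then $\B$ has zero divisors and is not a polynomial algebra.
\item[(iii)] Let $\la$ be regular, and let $\eta=\pm1$ be such that
$Dq^{\eta K}$ is admissible. Such an $\eta$ exists if $D$ is generic, and for
every $D$ if $K\ge5$. Then $\B$ is the commutative polynomial algebra freely
generated by the elements $E_{j,N}$, $1\le j\le K$, $N\ge1$, of \eqref{E}.
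\end{enumerate}
\end{thm}
\begin{proof}
{\it Step 1: $K=1$ and $D$ generic.}
Put $\ep=\ep_1$ and take $\eta=\ep$. By Lemma \ref{lem:Z}(v) we may rescale
$E_{1,N}$ to be $\prod_{a,b}[q^\ep Dx_a/x_b]$. Then
\begin{equation}\label{ruij}
(-1)^{NN'}\frac{E_{1,N}*E_{1,N'}}{E_{1,N+N'}}
=\sum_{\substack{I\subset\{1,\dots,N+N'\}\\|I|=N}}\
\prod_{a\in I,\ b\notin I}
\frac{[\gamma x_a/x_b][\gamma'x_a/x_b]}{[x_a/x_b][\gamma\gamma'x_a/x_b]},
\end{equation}
with $\gamma=q^\ep/D$ and $\gamma'=t^{-\ep}$. The identity of Ruijsenaars
\cite[Appendix A]{Ru} states that the right hand side is symmetric in $N,N'$
for all $\gamma,\gamma'$. So the $E_{1,N}$ commute, and Proposition
\ref{prop:basis} gives $\B\simeq\cR_1$.

{\it Step 2: if $D$ is generic and $\la$ is typical, then $\B$ embeds in
$\cR_K$.}
We use induction on $K$. Choose an edge $c$ such that
$\la_c/\la_a\not\sim t^{r\ep_c}$ for all $r\ge1$ and all $a$ with
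$\ep_a=\ep_c$. This is possible because no nonzero power of $t$ is $\sim1$.
Orient $c$ backward and the other edges of the period forward.

Condition \eqref{dom} holds by this choice when $\ep_a=\ep_c$, and by
typicality when $\ep_a\ne\ep_c$. By Proposition \ref{prop:fusion}, $\B$ embeds
in $\B^+\otimes\B^-$. The two factors have periods $K-1$ and $1$, generic loop
parameters, and typical twists. So they embed in $\cR_{K-1}$ and $\cR_1$.

{\it Step 3: proof of {\rm(i)}.}
By Step 2, the commutators vanish for a dense set of $(D,\la)$. They depend
holomorphically on the logarithms of these parameters, so they always vanish.

{\it Step 4: proof of {\rm(iii)}.}
The existence of $\eta$ was shown in Section \ref{sec:par}. For constant
$\ep$, apply (i) and Proposition \ref{prop:basis}.

For non-constant $\ep$ take $o_i=\eta\ep_i$. The twist is dominant, so $\pi$
is injective. Each of $\B^\pm$ has constant parity, a regular twist, and the
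same $\eta$ and $M$. Hence (iii) holds for $\B^\pm$.

The element $E_{j,N}$ vanishes when the edge $j$ is glued, and this edge is
contained in a brick of sign $-o_j$. So $\pi(E_{j,N})$ lies in the tensor
factor $\B^{o_j}$. It is nonzero, and it still vanishes when the edge $j$ is
glued, since $\Phi$ does not vanish identically there. By Corollary
\ref{cor:unique}, it is a nonzero multiple of the generator of $\B^{o_j}$
attached to $(j,N)$. Thus $\pi$ is an isomorphism, and (iii) follows.

{\it Step 5: proof of {\rm(ii)}.}
In view of Step 2 and Proposition \ref{prop:zero}, it remains to show that
$\dim\B_N\ge\dim\cR_{K,N}$. Replace $\la_k$ by $\la_ke^{k\zeta}$ for
$1\le k\le K$. This twist is regular for all but countably many $\zeta$. By
(iii), the monomials of degree $N$ give $\dim\cR_{K,N}$ holomorphic families
of functions, linearly independent for those $\zeta$.

If a linear combination of them vanishes at $\zeta=0$, divide it by $\zeta$
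and use it in place of one of the families occurring in it. This lowers the
order at $\zeta=0$ of a fixed nonzero maximal minor of their values. After
finitely many steps the families are independent at $\zeta=0$. Their values
at $\zeta=0$ satisfy Definition \ref{dfn:B} by continuity.
\end{proof}

For $m=n\ge3$ and $D=1$, both numbers $Dq^{\pm K}=t^{\pm n}$ are admissible.
We obtain the following statement in the normalization of \cite{FJM}.

\begin{cor}
Let $n\ge3$, and let $q$ not be a root of unity. Assume that
$s_is_{i+1}\cdots s_{j-1}\notin q^{2\Z}$ for $1\le i<j\le2n$. Then the algebra
$\B_{n|n}(s)$, defined by the formulas of \cite{FJM}, is a commutative
polynomial algebra with $2n$ generators in each positive degree. \qed
\end{cor}

\appendix
\section{Additional wheels for $m=n$}

Let $m=n$ and $D=1$. One can then glue all edges forward, or all edges
backward, into a closed cycle $\Gamma_+$ or $\Gamma_-$ with one variable of
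each color. The conjectural shuffle realization of \cite{NT} requires
vanishing on these two cycles as well. Let $\B'\subset\B$ be the subspace of
functions with this property.

\begin{prop}
Let $m=n\ge3$, $D=1$, and let $\la$ be regular. Then $\B'$ is a polynomial
algebra with $2n-2$ generators in degree one and $2n$ generators in each
higher degree.
\end{prop}
\begin{proof}
Let $Y$ be the set of variables outside $\Gamma_+$, and let $x_j$ be the
variable of $\Gamma_+$ of color $j$. A variable $z\in Y$ of color $j$
contributes $[t^{\ep_j}x_j/z][t^{-\ep_j}x_j/z]^{\beta_j}$ to
$\Omega(\Gamma_+,Y)$. It contributes $(-1)^{1+\beta_j}$ times this to
$\Omega(Y,\Gamma_+)$. So these two functions are equal, and their zeros are
wheels. The same holds for $\Gamma_-$ by reflection. Hence
\[
\partial_\pm g=g(\Gamma_\pm,Y)/\Omega(\Gamma_\pm,Y)
\]
is holomorphic. By (L) and the computation in Lemma \ref{lem:alg}, it does not
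depend on the parameter of the cycle, and it belongs to $\B_{N-1}$.

In a shuffle product, a cycle must go entirely to one factor. So the
$\partial_\pm$ are derivations. They commute because
$\Omega(\Gamma_+,\Gamma_-)=\Omega(\Gamma_-,\Gamma_+)$. Their common kernel is
$\B'$.

We have $\partial_\pm G_1(u)=\prod_i[q^{\mp\ep_i}u/\la_i]$. Taking
$u=q^{\mp\ep_1}\la_1$ and using regularity, we obtain $a_\pm\in\B_1$ with
$\partial_\pm a_\pm=1$ and $\partial_\mp a_\pm=0$. The derivations lower the
degree, so Taylor's formula gives $\B=\B'[a_+,a_-]$. Therefore
$\B'\simeq\B/(a_+,a_-)$, and the claim follows from Theorem
\ref{thm:main}(iii).
\end{proof}

\end{document}
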